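\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[tiny]{titlesec}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3 }#1}
\theoremstyle{named}
\newtheorem*{introtheorem}{Theorem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\set}{\mathbf{Set}}
\DeclareMathOperator{\Ho}{Ho}
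\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\colim}{colim}

\title{Reconstruction and the Main Gap for Homotopy Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homotopy language of a model category is a first-order language whose formulas are invariant under weak equivalences. We prove that when a theory in this language is simple in the sense of Shelah, its models up to weak equivalence correspond exactly to the models of an ordinary first-order theory up to isomorphism. We deduce Morley's categoricity theorem and Shelah's main gap for spaces, quasi-categories, $(\infty,n)$-categories, ring spectra and other countably presented higher structures. The main step is a representability theorem for set-valued functors on compact objects, in which the group structure required by Adams is replaced by a chain condition on stabilizers.
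\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In classical model theory a structure is determined by its tuples, together with the formulas that they satisfy. This tautology is what allows one to classify the models of a theory by studying its formulas. For higher structures the corresponding statement is no longer a tautology, and it is not always true.

To say what the statement is, we use the language that Bardomiano Mart\'inez and Henry \cite{BH} attach to a model category, extending work of Freyd \cite{Freyd}, Blanc \cite{Blanc} and Makkai \cite{Makkai}. A context is a cofibrant object $K$, and a tuple in a fibrant object $X$ is a map $K\to X$. Their invariance theorems show that the validity of a formula depends only on the homotopy class of the tuple and on the weak homotopy type of $X$. If we use finite contexts, everything that the language says about $X$ is therefore a statement about the functor
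\[ hX\colon K\longmapsto [K,X], \qquad K\text{ finite}. \]
We call it the \emph{shadow} of $X$. It is an ordinary many-sorted structure, and it contains no coherence data.

For example, let $H$ be a universal locally finite group. This means that $H$ is locally finite, that it contains every finite group, and that isomorphisms between its finite subgroups are induced by conjugation. For a finite connected complex $K$, the set $[K,BH]$ is then the set of normal subgroups of finite index of $\pi_1K$. So all the spaces $BH$ have the same shadow, although such groups exist in every infinite cardinality \cite{Hall}. Here the language misses even the size of the object.

\bigskip

The goal of this paper is to show that this loss cannot occur on the well-behaved side of Shelah's dividing lines, and to use this to count higher structures up to weak equivalence.

We work in a model category whose homotopy theory is generated by countably many finite objects (Definition~\ref{def:contexts}). Let $T$ be a complete theory in its homotopy language. The shadows of the models of $T$ all have the same classical theory, which we denote by $T^h$. As in classical logic, $T$ is \emph{stable} if no formula has the order property, and \emph{simple} if no formula has the tree property. Stable theories are simple.

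\begin{introtheorem}[Reconstruction]
Let $T$ be simple. Then $X\mapsto hX$ is a bijection from the models of $T$ up to weak equivalence to the models of $T^h$ up to isomorphism. It preserves size, and every homomorphism between the shadows of two models is induced by a map between the models.
\end{introtheorem}

Write $I(T,\kappa)$ for the number of models of size $\kappa$ up to weak equivalence, and $I(T^h,\kappa)$ for the usual spectrum of $T^h$.

\begin{introtheorem}[Main Gap]
If $T$ is stable, then $I(T,\kappa)=I(T^h,\kappa)$ for every infinite $\kappa$. If not, then $I(T,\kappa)=2^\kappa$ for every uncountable $\kappa$. Consequently:
\begin{itemize}
\item If $T$ has a unique model up to weak equivalence in one uncountable size, then it has a unique model in every uncountable size.
\item Either $I(T,\kappa)=2^\kappa$ for all uncountable $\kappa$, or $I(T,\aleph_\alpha)<\beth_{\omega_1}(|\alpha|+\aleph_0)$ for all $\alpha>0$.
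\end{itemize}
\end{introtheorem}

Both results rest on a theorem of homotopy theory whose statement involves no logic. Given a map $K\to L$ of finite objects and a map $y\colon K\to Y$, the group of self-homotopies of $y$ acts on the set of homotopy classes of extensions of $y$ to $L$. We call $Y$ \emph{tame} if, for each of these actions, there is no infinite descending chain of pointwise stabilizers of finite sets in which every step has infinite index. This condition can be read from the shadow. It therefore makes sense for every \emph{half-exact} functor, that is, every set-valued functor on finite objects that satisfies the wedge and Mayer--Vietoris axioms.

\begin{introtheorem}[Representability]
Every tame half-exact functor, of any cardinality, is the shadow of an object $Y$, which is unique up to equivalence. For every object $X$, every natural transformation $hX\to hY$ is induced by a map $X\to Y$.
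\end{introtheorem}

Group-valued functors are tame, so this contains the representability theorem of Adams \cite{Adams}. Models of simple theories are tame as well, and this gives the reconstruction theorem.

\subsection*{Overview}

In Section~\ref{sec:shadow} we identify the homotopy language with the ordinary first-order language of the shadow. We then define tameness and show that it follows from simplicity.

Section~\ref{sec:examples} contains examples. We show in particular that a simply connected space of finite type has a stable theory exactly when it is a rational H-space. Odd and even spheres thus lie on opposite sides of this dividing line.

The representability theorem is proved in Section~\ref{sec:rep}, as Theorem~\ref{thm:rep}. The key step is Proposition~\ref{prop:closure}, which lets an induction on cardinality run through all cardinals. The other two theorems are deduced in Section~\ref{sec:models}. Appendix~\ref{app} reviews the countable case, which is classical.

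\subsection*{Further remarks}

Brown \cite{Brown} represented half-exact functors on finite complexes under the assumption that their values are countable. Adams \cite{Adams} removed this assumption for functors with values in groups, and Hoyois \cite{Hoyois} gives an $\infty$-categorical version of his argument. Neeman \cite{Neeman} treated triangulated categories whose subcategory of compact objects is countable. Some such hypothesis on the compact objects is needed \cite{CKN}. The subject has since been developed in several directions \cite{MR,Efimov,Bird}, all of them additive. The results that we know of for uncountable functors all use a group structure, and the point of Theorem~\ref{thm:rep} is to do without one. For the failure of the Whitehead theorem for shadows of arbitrary spaces, see \cite{MMS,AC}.

In the triangulated case, the language of the shadow is that of Garkusha and Prest \cite{GP}. The chain condition that we use comes from the theory of stable and simple groups \cite{BS,Wagner}. The argument of Proposition~\ref{prop:closure} was suggested by Shelah's stable systems of models \cite[Chapter~XII]{Shelah}, although it uses no forking. That realizing morphisms suffices to realize objects was shown in the additive case by Beligiannis \cite{Bel}.

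One can also turn the counting problem into a classical one by passing to minimal models, such as minimal Kan complexes, which are equivalent only when they are isomorphic. This is another route to the two numerical consequences above. However, it leads to a theory in a signature that is not homotopy invariant. It does not show that an object is determined by its formulas, and it does not identify the spectrum with that of $T^h$.

Our results are a converse to the invariance theorems at the level of objects. The converse at the level of formulas, raised in the introduction of \cite{BH}, is a different question and is not treated here. We do not claim that tameness is necessary for representability, and we do not know whether $T$ must be stable when $T^h$ is.

\section{The homotopy language and its shadows}\label{sec:shadow}

We use \cite{HTT} for $\infty$-categories. We write $X^A$ for the space of maps from $A$ to $X$, and $[A,X]$ for its set of components. An $\infty$-category is \emph{countable} if it is equivalent to a quasi-category with countably many simplices. Classical theories are allowed to have countably many sorts.

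\subsection{Finite contexts}

\begin{definition}\label{def:contexts}
Let $\cM$ be a Quillen model category with underlying $\infty$-category $\cE$. A \emph{class of finite contexts} is a full subcategory $\cK$ of cofibrant objects that contains the initial object, is closed under pushouts along cofibrations between its objects, and satisfies the following conditions.
\begin{enumerate}
\item[(a)] The full subcategory $\cC\subseteq\cE$ spanned by $\cK$ is countable, and $\Ind(\cC)\to\cE$ is an equivalence.
\item[(b)] Every morphism $K\to L$ of $\Ho(\cM)$ between objects of $\cK$ is the composite of a cofibration $K\to L'$, with $L'\in\cK$, and an isomorphism $L'\cong L$ of $\Ho(\cM)$.
\end{enumerate}
\end{definition}

By (b), $\cC$ has finite colimits. We fix $\cM$ and $\cK$, and we take $\cC$ to be an actual quasi-category with countably many simplices.

\begin{example}
Suppose that $\cE$ is compactly generated and that its subcategory of compact objects is countable. Then the cofibrant objects that are compact in $\cE$ form a class of finite contexts. This covers spaces, spectra, complexes over a countable ring, $(\infty,n)$-categories for finite $n$, $\infty$-operads and $E_n$-ring spectra.

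For Kan complexes and quasi-categories we can take the finite simplicial sets. Indeed, a fibrant replacement of $L$ is a filtered union of finite complexes equivalent to $L$. A morphism from $K$ lands in one of them, and a finite mapping cylinder then gives (b).
\end{example}

The \emph{homotopy language} is, in this paper, the finitary language of the coclan $\cK$ as defined in \cite[Section~2]{BH}. Its formulas are generated from $\top$ and $\bot$ by finite Boolean operations, substitution along maps of $\cK$, and a quantifier $\exists_i$ for each cofibration $i\colon K\to L$ of $\cK$. For $X$ fibrant, $v\colon K\to X$ and $\phi$ in context $L$,
\[ X\vdash(\exists_i\phi)(v)\iff X\vdash\phi(w)\text{ for some }w\colon L\to X\text{ with }wi=v. \]
A \emph{sentence} is a formula in the initial context. A \emph{complete theory} $T$ is the set of sentences satisfied by some fibrant object. By the invariance theorems of \cite{BH}, we may regard the models of $T$ as objects of $\cE$.

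The \emph{size} of $X\in\cE$ is the least infinite cardinal that bounds the set of components and all the homotopy groups of the spaces $X^K$, for $K\in\cC$. It is standard that $X$ has size at most $\kappa$ if and only if it is classified by a right fibration over $\cC$ with at most $\kappa$ simplices. This is also equivalent to $X$ being the colimit of a diagram in $\cC$ with at most $\kappa$ simplices. Objects of size $\aleph_0$ are called \emph{countable}.

\subsection{Shadows}

\begin{definition}
A functor $F\colon\Ho(\cC)^{\mathrm{op}}\to\set$ is \emph{half-exact} if it sends finite coproducts to products and if
\[ F(L\sqcup_K L')\to F(L)\times_{F(K)}F(L') \]
is surjective for every pushout in $\cC$. The \emph{shadow} of $X\in\cE$ is the half-exact functor $hX=[-,X]$.
\end{definition}

We regard $F$ as a structure with one sort for each object of $\cC$ and one function symbol $f^*$ for each morphism $f$ of $\Ho(\cC)$. We write $|F|$ for the total cardinality of its sorts, rounded up to $\aleph_0$. Half-exactness is a countable list of $\forall\exists$ axioms. So every countable subset of a half-exact functor lies in a countable half-exact subfunctor. Similarly, if $|F|$ is uncountable, then $F$ is the union of a continuous chain of half-exact subfunctors of smaller cardinality.

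\begin{proposition}\label{prop:translation}
For each formula $\phi$ in context $K$ there is a classical first-order formula $\phi^h$, with one free variable of sort $K$, such that
\[ X\vdash\phi(v)\iff hX\models\phi^h([v]) \]
for all fibrant $X$ and all $v\colon K\to X$. Conversely, every classical formula in variables of sorts $K_1,\dots,K_n$ is equivalent in this way to a formula in context $K_1\sqcup\dots\sqcup K_n$.
\end{proposition}

\begin{proof}
We define $\phi^h$ by induction. The only step to check is
\[ (\exists_i\phi)^h(x):=\exists x'\,(i^*x'=x\wedge\phi^h(x')). \]
This is correct by the homotopy extension property: if $wi$ is homotopic to $v$, then $w$ is homotopic to a map $w'$ with $w'i=v$.

For the converse, we may assume that all atomic formulas have the form $x_2=f^*x_1$, with $f\colon K_2\to K_1$. This formula says that $(x_1,x_2)$ factors up to homotopy through $(\mathrm{id},f)\colon K_1\sqcup K_2\to K_1$. Replace this morphism by a cofibration $j$ using (b). The formula is then equivalent to $\exists_j\top$. Repeated and dummy variables are handled by substitution. A quantifier over a variable of sort $L$ is the quantifier along the cofibration $K\to K\sqcup L$.
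\end{proof}

Hence the shadows of the models of a complete theory $T$ have a common complete theory $T^h$, and $X$ is a model of $T$ if and only if $hX\models T^h$. Every model of $T^h$ is half-exact.

The parameters of a dependent type are actual tuples, rather than homotopy classes, so we also need a relative version. For $K\in\cK$, the cofibrations out of $K$ in $\cK$ form a class of finite contexts for the coslice $K/\cM$, with $\cE_{K/}\simeq\Ind(\cC_{K/})$. We write $h(X,y)$ for the shadow of an object $y\colon K\to X$ of this coslice. Its value at $K\to L$ is the set of components of the fibre of $X^L\to X^K$ over $y$. It contains $hX$, as its values at the objects $K\sqcup L$.

\begin{definition}
A complete theory $T$ is \emph{stable}, respectively \emph{simple}, if the structure $h(X,y)$ has a stable, respectively simple, classical theory for every model $X$ of $T$, every $K\in\cK$ and every $y\colon K\to X$.
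\end{definition}

This is the expected condition on formulas, and it can be tested in a single model.

\begin{lemma}\label{lem:order}
Let $X$ be a model of $T$. Then $T$ is unstable if and only if there are cofibrations $L_1\leftarrow K\to L_2$ in $\cK$ and a formula $\phi$ in context $L_1\sqcup_KL_2$ with the following property. For every $n$ there is a map $y\colon K\to X$, with extensions $a_1,\dots,a_n$ to $L_1$ and $b_1,\dots,b_n$ to $L_2$, such that
\[ X\vdash\phi(a_i,b_j)\iff i\leqslant j. \]
In that case $h(X',y')$ is unstable for some countable model $X'$ and some $y'$. The same holds for simplicity, with the finite instances of the tree property in place of those of the order property.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:translation}, applied to $K/\cM$, the formulas $\phi$ correspond to the classical formulas of the relative shadow in two variables of sorts $L_1$ and $L_2$. The existence of the $n$-th configuration over $y$ is expressed by a formula $\chi_n$ in context $K$, and $\chi_{n+1}$ implies $\chi_n$. Whether $\chi_n$ is satisfiable in a model depends only on $T$.

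If some $h(X',y')$ is unstable, then $y'$ satisfies all the $\chi_n$ for a suitable $\phi$. Conversely, suppose that each $\chi_n$ is satisfiable in $X$. By compactness, some countable model of $T^h$ has an element satisfying all the $\chi_n^h$. This model is the shadow of a countable object by Lemma~\ref{lem:countable}. The argument for the tree property is identical.
\end{proof}

\subsection{Tame objects}

A finite or infinite sequence $H_1,H_2,\dots$ of subgroups of a group $G$ is \emph{steep} if each term of the chain
\[ G\supseteq H_1\supseteq H_1\cap H_2\supseteq H_1\cap H_2\cap H_3\supseteq\cdots \]
has infinite index in the previous one. If $\Gamma$ is a subgroup of $G$ and the sequence $(H_i\cap\Gamma)$ is steep in $\Gamma$, then $(H_i)$ is steep in $G$.

Given $u\colon K\to L$ in $\cC$ and $y\in Y^K$, the group $G=\pi_1(Y^K,y)$ acts on the set $P$ of components of the homotopy fibre of $Y^L\to Y^K$ over $y$. If $p\in P$ is represented by $z\in Y^L$, its stabilizer $G_p$ is the image of $\pi_1(Y^L,z)$.

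\begin{definition}
An object $Y\in\cE$ is \emph{tame} if, for all $u$ and $y$, no infinite sequence of stabilizers $G_{p_1},G_{p_2},\dots$ is steep in $G$.
\end{definition}

We now express this in terms of the shadow. Let $L^{(n)}$ be the coproduct of $n$ copies of $L$ under $K$, so that $L^{(0)}=K$. Let $\nabla\colon L^{(2)}\to L$ be the fold map, and let $u_n\colon L^{(n)}\to L^{(n+1)}$ be the inclusion of the first $n$ copies.

\begin{definition}\label{def:tamefunctor}
Let $F$ be half-exact and $z\in F(L)$. The \emph{index} $\ind_u(z)\in\N\cup\{\infty\}$ is the supremum of the $n\geqslant1$ for which there is $w\in F(L^{(n)})$ such that:
\begin{itemize}
\item the restriction of $w$ to each copy of $L$ is $z$;
\item the restriction of $w$ to any two distinct copies is different from $\nabla^*z$.
\end{itemize}
We call $F$ \emph{tame} if there is no $u\colon K\to L$ with a sequence $z_n\in F(L^{(n)})$, $n\geqslant0$, such that $u_n^*z_{n+1}=z_n$ and $\ind_{u_n}(z_{n+1})=\infty$ for all $n$.
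\end{definition}

\begin{lemma}\label{lem:tame}
An object is tame if and only if its shadow is tame. A half-exact subfunctor of a tame functor is tame. A half-exact functor that is not tame has a countable elementary substructure that is not tame.
\end{lemma}

\begin{proof}
The elements of $hY(L^{(n)})$ lying over $[y]$ are the $G$-orbits $[p_1,\dots,p_n]$ in $P^n$. We have $[p_i,p_j]=[p,p]$ if and only if $p_i=p_j$ and this element lies in $Gp$. Hence $\ind_u[p]$ is the number of elements of the orbit $Gp$.

Apply this to $u_n$. The fibre of $Y^{L^{(n+1)}}\to Y^{L^{(n)}}$ again has $P$ as its set of components. The fundamental group of the base, at a point representing $(p_1,\dots,p_n)$, acts through its image $G_{p_1}\cap\dots\cap G_{p_n}$ in $G$. Therefore
\begin{equation}\label{eq:index}
\ind_{u_n}[p_1,\dots,p_{n+1}]=\bigl[G_{p_1}\cap\dots\cap G_{p_n}:G_{p_1}\cap\dots\cap G_{p_{n+1}}\bigr].
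\end{equation}
Every compatible sequence $(z_n)$ has the form $z_n=[p_1,\dots,p_n]$ for a single sequence $(p_i)$, which can be chosen by induction. This proves the first claim.

For the other two, note that a failure of tameness is witnessed by countably many elements, namely the $z_n$ and the corresponding elements $w$. They witness it in every half-exact functor that contains them.
\end{proof}

\begin{proposition}\label{prop:simple}
If $T$ is simple, then every model of $T$ and every model of $T^h$ is tame.
\end{proposition}

\begin{proof}
Let $Y$ be a model of $T$. The sets $G$ and $P$ are the values of $h(Y,y)$ at $S^1\otimes K$ and at $L$. The action $G\times P\to P$ is natural in $(Y,y)$, so by the Yoneda lemma it is induced by a morphism $L\to(S^1\otimes K)\sqcup_KL$ under $K$. In particular it is definable in $h(Y,y)$.

Suppose that $G_{p_1},G_{p_2},\dots$ is steep. For each $n\geqslant1$ choose elements $g_{n,j}$, for $j\in\N$, that fix $p_1,\dots,p_{n-1}$ and such that the $g_{n,j}p_n$ are pairwise distinct. To a finite sequence $\eta=(j_1,\dots,j_n)$ attach the element $g_\eta=g_{1,j_1}\cdots g_{n,j_n}$ and the condition
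\[ x\cdot p_n=g_\eta\cdot p_n \]
on $x\in G$. Two sequences that differ only in their last entry give inconsistent conditions. On the other hand, $g_\eta$ satisfies the conditions attached to all the initial segments of $\eta$. So the formula $x\cdot p=q$ has the tree property, which contradicts simplicity.

A countable model of $T^h$ is the shadow of a model of $T$, by Lemma~\ref{lem:countable}. Lemma~\ref{lem:tame} then gives the result for all models of $T^h$.
\end{proof}

\section{Examples of tame objects and stable theories}\label{sec:examples}

\subsection{Group-valued functors}

\begin{proposition}
A half-exact functor that lifts to the category of groups is tame.
\end{proposition}

\begin{proof}
The index $\ind_u(z)$ does not depend on $z\in F(L)$. Indeed, multiplication by the image of $z'z^{-1}$ under the fold map $L^{(n)}\to L$ turns a witness $w$ for $z$ into a witness for $z'$.

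Applying this to $u_1$, we get $\ind_{u_1}(z_2)=\ind_{u_1}(\nabla^*e)$ for every $z_2\in F(L^{(2)})$, where $e\in F(L)$ is the unit. In a shadow, an element of the form $\nabla^*z=[p,p]$ has index $1$, by \eqref{eq:index}. If $\nabla^*e$ had a larger index in $F$, this would already be so in a countable half-exact subfunctor. That subfunctor is a shadow by Lemma~\ref{lem:countable}, a contradiction. So $\ind_{u_1}(z_2)=1$, and no sequence as in Definition~\ref{def:tamefunctor} exists.
\end{proof}

For finite pointed connected complexes, Theorem~\ref{thm:rep} therefore gives back the theorem of Adams. When $\cC$ is additive, every half-exact functor is group-valued. We thus also recover Neeman's theorem for the triangulated categories that come from $\infty$-categories.

\subsection{Kan complexes and quasi-categories}\label{sec:ordinary}

A Kan complex or a quasi-category $X$ is an ordinary structure, with the sets $X_n$ as sorts and the simplicial operators as functions. A formula whose contexts are finite simplicial sets is an ordinary formula about this structure. By Lemma~\ref{lem:order}, if the structure is stable or simple, then so is the theory of $X$ in the homotopy language.

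For instance, the theory of the nerve of a category definable in an algebraically closed field is stable. It is simple if the field is pseudofinite instead. The theory of a wedge of circles is stable, because free groups are stable \cite{Sela}.

\subsection{Simply connected spaces}

\begin{proposition}
Let $X$ be a simply connected space with finitely generated homotopy groups. The theory of $X$ is stable if and only if the rationalization of $X$ is a product of Eilenberg--Mac\,Lane spaces.
\end{proposition}

\begin{proof}
Assume that the rationalization is such a product. Consider a formula that involves only complexes of dimension at most $n$. The Postnikov fibration $X\to P_nX$ has the lifting property against inclusions of these complexes, so it preserves and reflects the validity of the formula. By Lemma~\ref{lem:order} and Section~\ref{sec:ordinary}, it is enough to find a model of $P_nX$ that is definable in the stable structure $(\Z,+,1)$.

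There is a rational equivalence $P_nX\to B=\prod_{2\leqslant i\leqslant n}K(\Z^{r_i},i)$. We take $B$ to be a simplicial abelian group that is free of finite rank in each degree. The homotopy fibre $\Phi$ has finitely many non-zero homotopy groups, all finite, and the same is then true of $B\!\Aut(\Phi)$. The system $(B/mB)_m$ is the profinite completion of $B$ (see \cite[\S6]{AM}), so the classifying map $B\to B\!\Aut(\Phi)$ factors up to homotopy through some $B/mB$. Hence
\[ P_nX\simeq B\times_{B/mB}Q \]
for a minimal fibration $Q\to B/mB$ with fibre equivalent to $\Phi$. As $Q$ is finite in each degree, this pullback is definable in $(\Z,+,1)$.

For the converse, let $(\Lambda V,d)$ be the minimal model of $X$ and suppose that $d\neq0$. Let $W\subseteq S^{n_1}\times\dots\times S^{n_k}$ be the complement of the top cell, and let $\omega$ be the attaching map of that cell. We use the following result of Andrews and Arkowitz \cite[Theorem~5.4]{AA}. If $v\in V$ and $dv\in\Lambda^{\geqslant k}V$, then for every $g\colon W\to X$, with restrictions $g_i$ to the spheres,
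\[ \langle v,g\omega\rangle=\pm(d_kv)(g_1,\dots,g_k). \]
Here $d_kv$ is the part of $dv$ of word length $k$, viewed as a $k$-linear form on $\pi_*X\otimes\Q$.

Let $r\geqslant2$ be least with $d_r\neq0$. Choose $v$ and $x_i\in\pi_{n_i}X$ with $(d_rv)(x_1,\dots,x_r)\neq0$, and take $k=r$ in the definition of $W$. The obstructions to extending the $x_i$ over the cells of $W$ are Whitehead products of order less than $r$. They are torsion by the formula above. So they can be killed, one order at a time, by precomposing with self-maps of non-zero degree of the spheres. We obtain $g\colon W\to X$ such that $c=\langle v,g\omega\rangle$ is non-zero. Put $\alpha=g_1$ and $\beta=g\omega$.

The values $(d_rv)(\alpha,x_2',\dots,x_r')$, for $x_i'\in\pi_{n_i}X$, generate a cyclic subgroup $A\subseteq\Q$ that contains $c$. Choose an integer $M\geqslant2$ with $c\notin MA$. Let $\psi(a,b)$ be the formula of the shadow
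\[ \exists g'\in[W,X]\ (g'_1=a\wedge g'\omega=b). \]
If $\psi(M^i\alpha,M^j\beta)$ holds, then $M^jc\in M^iA$, so $i\leqslant j$. If $i\leqslant j$, we get a witness by precomposing $g$ with maps of degree $M^i$ and $M^{j-i}$ on the first two spheres. Thus $\psi$ has the order property.
\end{proof}

\section{The representability theorem}\label{sec:rep}

\subsection{The statement and the strategy}

The model category plays no role in this section. We only need a countable $\infty$-category $\cC$ with finite colimits, and we put $\cE=\Ind(\cC)$.

\begin{theorem}\label{thm:rep}
\leavevmode
\begin{enumerate}
\item If $Y\in\cE$ is tame, then for every $X\in\cE$, every natural transformation $hX\to hY$ is induced by a map $X\to Y$.
\item If $Y$ is tame, then a map $X\to Y$ that induces an isomorphism of shadows is an equivalence.
\item Every tame half-exact functor $F$ is the shadow of an object of $\cE$. This object is unique up to equivalence and has size $|F|$.
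\end{enumerate}
\end{theorem}

Most of the work is in the first part. A natural transformation prescribes a homotopy class on each finite piece of $X$, and we have to choose representatives coherently. Once a map has been chosen on an infinite union of pieces, its extension to one more piece is subject to infinitely many conditions. We call the union \emph{good} when one of these conditions already leaves only finitely many choices. A map can always be extended from a good union to countably many more pieces. We then use tameness to show that a good union can be enlarged to other good unions in sufficiently many ways.

Until the end of Section~\ref{sec:closure} we fix $X$, a tame object $Y$, and a natural transformation $f\colon hX\to hY$.

\subsection{Extending from a good down-set}

\begin{construction}
Write $X$ as the colimit of a diagram $J\to\cC$, and let $S$ be the poset of finite simplicial subsets of $J$. Taking colimits over these subsets gives a map of simplicial sets $A\colon N(S)\to\cC$ with colimit $X$ \cite[\S4.2.3]{HTT}. The poset $S$ is directed, and each of its elements has finitely many predecessors.

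A \emph{down-set} is a downward closed subset $D\subseteq S$. We write $A_D$ for the colimit of $A$ over $D$. It belongs to $\cC$ when $D$ is finite. Let $E\to\cC$ be a right fibration classifying $Y$, and let $Y^D$ be the Kan complex of lifts of $A|_{N(D)}$ to $E$. It is a model for the space of maps $A_D\to Y$ \cite[\S3.3.3]{HTT}. The restriction maps between the $Y^D$ are Kan fibrations. We have strict identities
\[ Y^{\emptyset}=\Delta^0,\qquad Y^{D\cup D'}=Y^D\times_{Y^{D\cap D'}}Y^{D'}, \]
and directed unions of down-sets are sent to limits.

For a finite down-set $K$, let $Z^K\subseteq Y^K$ be the component given by the image under $f$ of the class of $A_K\to X$. For any down-set $D$, let $Z^D\subseteq Y^D$ consist of the simplices whose restriction to each finite down-set $K\subseteq D$ lies in $Z^K$.
\end{construction}

Each $Z^D$ is a union of components of $Y^D$, so the restriction maps between the $Z^D$ are again Kan fibrations. For finite down-sets they are fibrations between connected Kan complexes, hence surjective. Every map from an object of $\cC$ to $X$ factors through some $A_K$, so a vertex of $Z^S$ is a map $X\to Y$ that induces $f$. Our task is to show that $Z^S$ is not empty.

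\begin{definition}
A down-set $D$ is \emph{good} if for every finite down-set $K$ there is a finite down-set $L$, with $K\cap D\subseteq L\subseteq D$, such that the image of $\pi_1Z^{L\cup K}\to\pi_1Z^L$ has finite index.
\end{definition}

Equivalently, the fibres of $Z^{L\cup K}\to Z^L$ have finitely many components. The empty down-set is good.

\begin{lemma}\label{lem:countableext}
If $D$ is good and $D'\supseteq D$ is a down-set with $D'\setminus D$ countable, then every vertex of $Z^D$ extends to $Z^{D'}$.
\end{lemma}

\begin{proof}
Fix a vertex $z\in Z^D$. For a finite down-set $K$, let $\Phi_K$ be the fibre of $Z^{D\cup K}\to Z^D$ over $z$. We claim that $\pi_0\Phi_K$ is finite and non-empty.

Let $\Phi$ be the fibre of $Y^K\to Y^{K\cap D}$ over the restriction of $z$. For each finite down-set $L$ with $K\cap D\subseteq L\subseteq D$, the fibre of $Y^{L\cup K}\to Y^L$ over $z|_L$ is identified with $\Phi$. The fibre of $Z^{L\cup K}\to Z^L$ is a non-empty union of components of $\Phi$. These unions decrease as $L$ grows, and their intersection is $\Phi_K$. Since $D$ is good, one of them has finitely many components. The claim follows.

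Now write $D'=D\cup\bigcup_nK_n$ for an increasing sequence of finite down-sets $K_n$. The $\Phi_{K_n}$ form a tower of Kan fibrations. By K\"onig's lemma we can choose compatible components of the $\Phi_{K_n}$. The maps between these components are surjective, so we can choose compatible vertices. Together they give a vertex of $Z^{D'}$ over $z$.
\end{proof}

\subsection{Enlarging a good down-set}\label{sec:closure}

In this subsection we fix a down-set $D$. Let $K$ be a finite down-set, and let $z$ be a vertex of $Y^K$, or of $Y^{K'}$ for a larger $K'$. We write $\Gamma(K,z)$ for the fundamental group at $z$ of the fibre of $Y^K\to Y^{K\cap D}$. It consists of the loops on $K$ that are constant on $K\cap D$. For a down-set $B\subseteq K$ we put
\[ H_B(K,z)=\operatorname{im}\bigl(\Gamma(K,z)\to\Gamma(B,z)\bigr). \]
A path between two vertices transports these groups compatibly with all restriction maps.

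The next lemma is the only place in the proof of Theorem~\ref{thm:rep}(1) where tameness is used.

\begin{lemma}\label{lem:double}
Let $z_1,z_2,\dots$ be an infinite sequence of vertices of $Y^K$ with the same restriction $b\in Y^B$. Then the sequence of subgroups $H_B(K,z_i)$ is not steep in $\Gamma(B,b)$.
\end{lemma}

\begin{proof}
Put $\widehat Y^K=Y^K\times_{Y^{K\cap D}}Y^K$, and define $\widehat Y^B$ in the same way. The restriction map $\widehat Y^K\to\widehat Y^B$ is obtained by mapping into $Y$ the morphism
\[ A_B\sqcup_{A_{B\cap D}}A_B\longrightarrow A_K\sqcup_{A_{K\cap D}}A_K \]
of $\cC$. The point $(z_i,z_i)$ determines a component of its homotopy fibre over $(b,b)$. The stabilizer $G_i$ of this component is the image of $\pi_1(\widehat Y^K,(z_i,z_i))$ in $\pi_1(\widehat Y^B,(b,b))$.

The first projection $\widehat Y^K\to Y^K$ is a fibration with the diagonal as a section, and likewise for $B$. This gives decompositions
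\begin{align*}
\pi_1(\widehat Y^K,(z_i,z_i))&=\Gamma(K,z_i)\rtimes\pi_1(Y^K,z_i),\\
\pi_1(\widehat Y^B,(b,b))&=\Gamma(B,b)\rtimes\pi_1(Y^B,b),
\end{align*}
and restriction acts separately on the two factors. Hence $G_i\cap\Gamma(B,b)=H_B(K,z_i)$. If the sequence of the $H_B(K,z_i)$ were steep, that of the $G_i$ would be steep too, and $Y$ would not be tame.
\end{proof}

\begin{lemma}\label{lem:witness}
For every finite down-set $B$ there is a countable set $w(B)\subseteq S$ with the following property. For every finite down-set $K\supseteq B$ there are finite down-sets $K_1,\dots,K_r$, with $r\geqslant0$ and $B\subseteq K_i\subseteq w(B)$, such that for every vertex $z$ of $Z^{K_1\cup\dots\cup K_r\cup K}$ the subgroup
\[ H_B(K,z)\cap\bigcap_{i}H_B(K_i,z) \]
has finite index in $\bigcap_iH_B(K_i,z)$. For $r=0$ the latter group is $\Gamma(B,z)$.
\end{lemma}

\begin{proof}
Say that two finite down-sets containing $B$ have the same \emph{type} if there is an isomorphism of posets between them that fixes $B$ pointwise, matches their intersections with $D$, and commutes with their maps to $\cC$. There are countably many types, because $\cC$ has countably many simplices. Such an isomorphism $K\cong K'$ identifies $Y^K$ with $Y^{K'}$ over $Y^B$, and it identifies the corresponding subgroups $H_B$.

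Fix a type. Call a finite sequence $K_1,\dots,K_r$ of down-sets of this type \emph{steep} if the sequence of subgroups $H_B(K_i,z)$ is steep for a vertex $z$ of $Z^{B\cup K_1\cup\dots\cup K_r}$. This does not depend on $z$, since that space is connected.

Suppose that every steep sequence could be prolonged. We would get an infinite sequence $K_1,K_2,\dots$, and we could choose compatible vertices of the spaces $Z^{B\cup K_1\cup\dots\cup K_r}$. Restricting them to the $K_i$ and identifying each $Y^{K_i}$ with $Y^{K_1}$ would contradict Lemma~\ref{lem:double}.

So there is a steep sequence $K_1,\dots,K_r$, possibly empty, that cannot be prolonged. It has the required property for every $K$ of the given type. Choose one such sequence for each type, and let $w(B)$ be the union of all their terms.
\end{proof}

Call a down-set $N$ \emph{closed} if $w(B)\subseteq N$ for every finite down-set $B\subseteq N$. This notion depends on $D$. Every subset of $S$ of cardinality $\mu$ generates a closed down-set of cardinality at most $\mu+\aleph_0$, and a directed union of closed down-sets is closed.

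\begin{proposition}\label{prop:closure}
If $D$ is good and $N$ is closed, then $D\cup N$ is good.
\end{proposition}

\begin{proof}
Let $K$ be a finite down-set and put $B=K\cap N$. Take $K_1,\dots,K_r$ as in Lemma~\ref{lem:witness}, and let
\[ L_N=B\cup K_1\cup\dots\cup K_r\subseteq N. \]
Since $D$ is good, there is a finite down-set $L_D$, with $(L_N\cup K)\cap D\subseteq L_D\subseteq D$, such that the image of $\pi_1Z^{L_D\cup L_N\cup K}$ in $\pi_1Z^{L_D}$ has finite index. Put $L=L_D\cup L_N$. Then $L\subseteq D\cup N$, and
\[ K_0:=L\cap K=(K\cap D)\cup B=K\cap(D\cup N). \]

Fix a vertex $z$ of $Z^{L\cup K}$ and use its restrictions as base points. Let $\Pi=\pi_1Y^L$, let $\Pi'\subseteq\Pi$ be the image of $\pi_1Y^{L\cup K}$, and let $\Pi_0$ be the kernel of $\Pi\to\pi_1Y^{L_D}$. We must show that $\Pi'$ has finite index in $\Pi$. By the choice of $L_D$, the subgroup $\Pi'\Pi_0$ has finite index in $\Pi$. It remains to prove that $\Pi'\cap\Pi_0$ has finite index in $\Pi_0$.

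We have $L\cap D=L_D$, so $\Pi_0$ is the image of $\Gamma(L,z)$. The restriction map $\Gamma(L,z)\to\Gamma(B,z)$ factors through each $\Gamma(K_i,z)$, because $B\subseteq K_i\subseteq L$. It therefore lands in $\bigcap_iH_B(K_i,z)$. By Lemma~\ref{lem:witness}, the preimage $\Gamma'$ of $H_B(K,z)$ has finite index in $\Gamma(L,z)$. We show that the image of $\Gamma'$ in $\Pi$ lies in $\Pi'$.

Let $\gamma\in\Gamma'$, and choose $\delta\in\Gamma(K,z)$ with the same image as $\gamma$ in $\Gamma(B,z)$. Since
\[ Y^{K_0}=Y^{K\cap D}\times_{Y^{B\cap D}}Y^B, \]
the restriction map $\Gamma(K_0,z)\to\Gamma(B,z)$ is an isomorphism. So $\gamma$ and $\delta$ have the same image in $\Gamma(K_0,z)$, and hence in $\pi_1Y^{K_0}$. The space $Y^{L\cup K}$ is the homotopy pullback of $Y^L$ and $Y^K$ over $Y^{K_0}$. The loops $\gamma$ and $\delta$ therefore come from a common element of $\pi_1Y^{L\cup K}$, as required.
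\end{proof}

\begin{proposition}\label{prop:extension}
If $D$ is good and $D'\supseteq D$ is any down-set, then every vertex of $Z^D$ extends to $Z^{D'}$.
\end{proposition}

\begin{proof}
We argue by induction on the cardinality $\kappa$ of $D'\setminus D$, for all good $D$ at once. The countable case is Lemma~\ref{lem:countableext}.

Let $\kappa$ be uncountable, and enumerate $D'\setminus D$ as $(s_\alpha)_{\alpha<\kappa}$. Let $N_\alpha$ be the closed down-set generated by the $s_\beta$ with $\beta<\alpha$. The $N_\alpha$ form a continuous chain, with $|N_\alpha|\leqslant|\alpha|+\aleph_0<\kappa$. By Proposition~\ref{prop:closure}, each $D_\alpha=D\cup N_\alpha$ is good.

The induction hypothesis allows us to extend the given vertex from $D$ to $D_0$, and from $D_\alpha$ to $D_{\alpha+1}$. At limit stages we take the union of the previous extensions. We obtain a vertex over $\bigcup_\alpha D_\alpha$, which we restrict to $D'$.
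\end{proof}

\subsection{Proof of the representability theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
(1) Apply Proposition~\ref{prop:extension} with $D=\emptyset$ and $D'=S$.

(2) Let $\varphi\colon X\to Y$ induce an isomorphism of shadows, and fix $K\in\cC$. We show that $X^K\to Y^K$ is an equivalence. For every finite complex $W$ we have $W\otimes K\in\cC$, so the map of free homotopy classes
\[ [W,X^K]\to[W,Y^K] \]
is bijective. Hence $X^K\to Y^K$ is bijective on components. It is also injective on homotopy groups, since a based map from a sphere is null if it is freely null.

Fix $x\in X^K$, and regard $G=\pi_1(X^K,x)$ as a subgroup of $G'=\pi_1(Y^K,\varphi x)$. Taking for $W$ a wedge of circles, we get two facts:
\begin{itemize}
\item every finite tuple of $G'$ is conjugate to a tuple of $G$;
\item two finite tuples of $G$ that are conjugate in $G'$ are conjugate in $G$.
\end{itemize}
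The action associated with $K\to S^1\otimes K$ is the conjugation action of $G'$ on itself. As $Y$ is tame, there is a finite steep sequence of centralizers that cannot be prolonged. So there is a finite tuple $c$ in $G'$ whose centralizer $C$ acts on $G'$ with finite orbits. After conjugating, we may assume that $c$ lies in $G$.

Let $g\in G'$, and let $O$ be its orbit under $C$. By the first fact, some $t\in G'$ conjugates both $c$ and the finite set $O$ into $G$. By the second, we can multiply $t$ on the left by an element of $G$ so that it centralizes $c$. Then $O=tOt^{-1}\subseteq G$, and so $g\in G$. Thus $G=G'$.

Finally, for $n\geqslant2$, every element of $\pi_n(Y^K,\varphi x)$ is freely homotopic to an element in the image of $\pi_n(X^K,x)$. The two differ by the action of an element of $G'=G$, so the given element is itself in the image.

(3) We show by induction on $\kappa=|F|$ that $F$ is the shadow of an object of size at most $\kappa$. The countable case is Lemma~\ref{lem:countable}. Otherwise, write $F$ as the union of a continuous chain $(F_\alpha)_{\alpha<\kappa}$ of half-exact subfunctors of smaller cardinality. They are tame by Lemma~\ref{lem:tame}.

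We construct a chain $(X_\alpha)_{\alpha<\kappa}$ of objects of size at most $\kappa$, with compatible isomorphisms $hX_\alpha\cong F_\alpha$. The induction hypothesis provides $X_0$ and each $X_{\alpha+1}$. The object $X_{\alpha+1}$ is tame by Lemma~\ref{lem:tame}, so by (1) the inclusion $F_\alpha\to F_{\alpha+1}$ is induced by a map $X_\alpha\to X_{\alpha+1}$. At a limit ordinal we take the colimit of the previous terms. It has the right shadow because $h$ preserves filtered colimits. For the same reason, $\colim_{\alpha<\kappa}X_\alpha$ has shadow $F$. Its size is at most $\kappa$, and hence equal to $\kappa$.

If $X$ and $Y$ both have shadow $F$, then $Y$ is tame. The isomorphism $hX\cong hY$ is induced by a map by (1), and this map is an equivalence by (2).
\end{proof}

\section{The models of a theory}\label{sec:models}

We return to a model category with a class of finite contexts, and we fix a complete theory $T$ in its homotopy language.

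\subsection{Simple theories}

\begin{theorem}\label{thm:reconstruction}
Suppose that $T$ is simple. Then every model $F$ of $T^h$ is the shadow of a model of $T$, which is unique up to weak equivalence and has size $|F|$. Every homomorphism between the shadows of two models of $T$ is induced by a morphism of $\Ho(\cM)$. In particular, $I(T,\kappa)=I(T^h,\kappa)$ for every infinite $\kappa$.
\end{theorem}

\begin{proof}
The models of $T$ and of $T^h$ are tame by Proposition~\ref{prop:simple}, so Theorem~\ref{thm:rep} applies to them. An object whose shadow satisfies $T^h$ is a model of $T$, by Proposition~\ref{prop:translation}.
\end{proof}

\subsection{Unstable theories}

We use Shelah's many-model theorem for pseudo-elementary classes \cite[Chapter~VIII]{Shelah}. It says that if $T_0\subseteq T_1$ are countable complete theories, in a language and an extension of it, and $T_0$ is unstable, then for every uncountable $\kappa$ there are $2^\kappa$ models of $T_1$ of cardinality $\kappa$ whose reducts to the language of $T_0$ are pairwise non-isomorphic.

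\begin{theorem}\label{thm:many}
If $T$ is unstable, then $I(T,\kappa)=2^\kappa$ for every uncountable $\kappa$.
\end{theorem}

\begin{proof}
Up to isomorphism there are at most $2^\kappa$ right fibrations over $\cC$ with at most $\kappa$ simplices. This gives the upper bound.

By Lemma~\ref{lem:order}, there are a countable model $X$ and a map $y\colon K\to X$ such that the theory $T_0$ of $h(X,y)$ is unstable. Put $\cC'=\cC_{K/}$, and choose a right fibration $E\to\cC'$ with countably many simplices that classifies $(X,y)$. We form a countable structure from the following data:
\begin{itemize}
\item for each simplex of $\cC'$, the set of simplices of $E$ above it, together with the simplicial operators;
\item the structure $h(X,y)$, with the maps that send a vertex of $E$ to its component in the fibre;
\item an injection of each sort into one fixed infinite sort of $h(X,y)$.
\end{itemize}
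Let $T_1$ be its complete theory.

Being a right fibration is a first-order property of such data. So is the statement that the second item is the functor of components of the fibres. Moreover, a right fibration classifies an object of $\Ind(\cC')$ if and only if it satisfies the following condition: for every finite simplicial set $J$ and every colimit cone $J^{\triangleright}\to\cC'$, each lift of its restriction to $J$ extends to a lift of the cone. Indeed, this condition holds when the classifying functor preserves finite limits, and it implies that the total space is filtered; see \cite[\S5.3.5]{HTT}. This condition is also first-order.

A model of $T_1$ of cardinality $\kappa$ therefore determines a pair $(X',y')$ whose shadow $h(X',y')$ is its reduct to the language of $T_0$. Because of the injections, this reduct has cardinality $\kappa$, so $(X',y')$ has size $\kappa$. The same is then true of $X'$, since the mapping spaces of $(X',y')$ include those of $X'$ and are fibres of maps between them. As $h(X',y')\models T_0$, we have $hX'\models T^h$. So $X'$ is a model of $T$.

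Shelah's theorem now gives $2^\kappa$ pairwise inequivalent pairs $(X',y')$. An object of size $\kappa$ receives at most $\kappa$ homotopy classes of maps from $K$. Hence $2^\kappa\leqslant\kappa\cdot I(T,\kappa)$, which gives $I(T,\kappa)=2^\kappa$.
\end{proof}

\subsection{Categoricity and the main gap}

\begin{corollary}
Let $T$ be a complete theory in the homotopy language.
\begin{enumerate}
\item If $I(T,\kappa)=1$ for one uncountable $\kappa$, then $I(T,\kappa)=1$ for every uncountable $\kappa$.
\item If $T$ is stable and $T^h$ is superstable, shallow, and has neither the dimensional order property nor the omitting types order property, then
\[ I(T,\aleph_\alpha)<\beth_{\omega_1}(|\alpha|+\aleph_0)\qquad\text{for all }\alpha>0. \]
In every other case, $I(T,\kappa)=2^\kappa$ for all uncountable $\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $T$ is unstable, both statements follow from Theorem~\ref{thm:many}. If $T$ is stable, then $I(T,\kappa)=I(T^h,\kappa)$ by Theorem~\ref{thm:reconstruction}. The two statements then become Morley's theorem \cite{Morley} and Shelah's main gap theorem \cite[Chapter~XII]{Shelah} for the countable complete theory $T^h$.
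\end{proof}

\begin{remark}
The finer description of uncountable spectra in \cite{HHL} transfers in the same way. In the countable case no hypothesis is needed: Lemma~\ref{lem:countable} gives $I(T,\aleph_0)=I(T^h,\aleph_0)$ for every $T$.
\end{remark}

\appendix

\section{The countable case}\label{app}

The following is essentially due to Brown \cite{Brown}. We include the proof in the generality in which we have used it.

\begin{lemma}\label{lem:countable}
Let $\cC$ be a countable $\infty$-category with finite colimits. Every countable half-exact functor $F$ is the shadow of a countable object of $\Ind(\cC)$. Two countable objects with isomorphic shadows are equivalent.
\end{lemma}

\begin{proof}
We construct a sequence $K_0\to K_1\to\cdots$ in $\cC$, starting from the initial object, with compatible elements $x_n\in F(K_n)$. Each step is of one of two kinds.
\begin{itemize}
\item Given $v\in F(L)$, put $K_{n+1}=K_n\sqcup L$ and $x_{n+1}=(x_n,v)$.
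\item Given $a,b\colon L\to K_n$ with $a^*x_n=b^*x_n$, let $K_{n+1}$ be the pushout of $(a,b)\colon L\sqcup L\to K_n$ along the fold map $L\sqcup L\to L$. By half-exactness, $x_n$ extends to some $x_{n+1}$.
\end{itemize}
There are only countably many elements $v$, and countably many homotopy classes of pairs $(a,b)$ at each stage. So we can arrange that each of them is treated at some later step. Let $X=\colim K_n$. The $x_n$ define a map $hX\to F$. It is surjective by the steps of the first kind and injective by those of the second.

Now let $X$ and $Y$ be countable, and write $X=\colim K_n$ and $Y=\colim L_n$ with $K_n,L_n\in\cC$. An isomorphism $hX\cong hY$ is an isomorphism between the corresponding ind-objects of $\Ho(\cC)$. It gives a sequence
\[ K_{n_1}\to L_{m_1}\to K_{n_2}\to L_{m_2}\to\cdots \]
in $\Ho(\cC)$, with strictly increasing indices, in which the composite of two consecutive arrows is a transition map. A sequence in $\Ho(\cC)$ lifts to $\cC$, and any two lifts are equivalent. The colimit of a lift is therefore equivalent to both $X$ and $Y$.
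\end{proof}

\end{document}
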